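\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\Sym}{Sym}

\title{Person-Level Private Mean Estimation:\\ Sharp Sample Complexity and a Computational Barrier}
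\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose $n$ people each hold $m$ samples from a distribution on $\R^d$ whose $k$-th moment is bounded in every direction. For small $\delta$, we prove that estimating the mean to $\ell_2$-error $\alpha$ under person-level $(\eps,\delta)$-differential privacy takes
\[
n=\Theta_k\left(\frac{d}{\alpha^2m}+\frac{d}{\alpha\sqrt m\,\eps}+\frac{d}{\alpha^{k/(k-1)}m\eps}+\frac{\log(1/\delta)}{\eps}\right)
\]
people, with no hidden logarithms. We give an equally sharp answer for pure privacy, and we determine the dependence on the failure probability. The earlier bounds of Agarwal et al.\ and of Lowy lose logarithmic factors, including powers of $\log(1/\delta)$.

Agarwal et al.\ asked whether the pure-privacy rate can be attained in polynomial time. Under the randomized Exponential Time Hypothesis, the answer is no for every $k>2$, even up to polylogarithmic factors and even for $m=1$. For a range of accuracies that includes every small inverse polylogarithm of $d$, polynomial-time estimators need $\Omega_k(d/(\alpha^2m\eps))$ people, as if only two moments were bounded.
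\end{abstract}

\tableofcontents

\section{Introduction}

A differentially private (DP) algorithm~\cite{DMNS06} must behave almost identically when one person's data is replaced. When each person contributes many samples, this requirement is called \emph{person-level} (or user-level) privacy. We consider its most basic statistical instance. There are $n$ people, each with $m$ independent samples from an unknown distribution $P$ on $\R^d$, and we want to estimate the mean $\mu$ of $P$. The only assumption is that, for some real $k\ge2$,
\begin{equation}\label{eq:moment}
\E_{X\sim P}|\ip{X-\mu,v}|^k\le1\qquad\text{for all unit vectors }v.
\end{equation}

Agarwal, Kamath, Majid, Mouzakis, Silver and Ullman~\cite{AKMMSU24} found the number of people needed, up to logarithmic factors and, for approximate DP, up to an additive $d/\eps$. Lowy~\cite{Lowy26} recently removed that additive term, again up to logarithmic factors. This leaves two questions. What is the sample complexity up to constants? And can it be attained in polynomial time, in particular under pure DP? We answer the first, and give a conditional negative answer to the second.

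\subsection{Results and Techniques}

Throughout, $\alpha>0$ is the target error, $\beta\in(0,1/3]$ is the failure probability, and $\eps\in(0,1]$. Put
\begin{equation}\label{eq:n0}
D=d+\log(1/\beta),\qquad
n_0=\frac{D}{\alpha^2m}+\frac{D}{\alpha\sqrt m\,\eps}+\frac{D}{\alpha^{k/(k-1)}m\eps}.
\end{equation}

\begin{theorem}[See Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:approx}
Let $0<\delta\le\min\{\beta,\eps^2,\eps/(\alpha\sqrt m)\}$. With no prior bound on $\mu$, the number of people needed for $(\eps,\delta)$-DP mean estimation under~\eqref{eq:moment} is
\[
\Theta_k\left(n_0+\frac{\log(1/\delta)}{\eps}\right).
\]
\end{theorem}

So $\delta$ has only an additive cost, independent of the dimension. In~\cite{AKMMSU24}, each privacy term is multiplied by at least $\sqrt{\log(1/\delta)}$, which is polynomial in $d$ when $\delta=\exp(-d^{\Omega(1)})$. The theorem covers every $\alpha$, including the range where there are far fewer people than dimensions.\footnote{The lower bound needs some restriction on $\delta$. Averaging the data of a random $\delta$ fraction of the people is $(0,\delta)$-DP, and succeeds with constant probability once $n\gtrsim\lceil d/(\alpha^2m)\rceil/\delta$.}

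\begin{theorem}[See Theorems~\ref{thm:upper} and~\ref{thm:lower}]\label{thm:pure}
Let $R\ge2400\alpha$. Given that $\norm\mu\le R$, the number of people needed for $\eps$-DP mean estimation under~\eqref{eq:moment} is
\[
\Theta_k\left(n_0+\frac{d\log(R/\alpha)+\log(1/\beta)}{\eps}\right).
\]
\end{theorem}

Here the lower bound is essentially the one in~\cite[Appendix B]{AKMMSU24}, and the upper bound is new. The pure-DP estimator of that paper is analyzed for $\alpha=O(m^{-(k-1)/k})$, and its bound has extra factors $\log d$, $\sqrt{\log m}$ and $1/\beta$.

Our estimators are not computationally efficient. The next theorem shows that this is unavoidable.

\begin{theorem}[Informal, see Theorem~\ref{thm:hard}]\label{thm:hardintro}
Assume the randomized Exponential Time Hypothesis. Let $k\ge2$ and $\exp(-(\log d)^{1/20})\le\alpha\le c_k$. Any polynomial-time $\eps$-DP estimator with error $\alpha$ and success probability $2/3$ under~\eqref{eq:moment} needs
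\[
n=\Omega_k\left(\frac{d}{\alpha^2m\eps}\right)
\]
people. This holds even if $\norm\mu\le600\alpha$ is promised, and even for $(\eps,e^{-d})$-DP.
\end{theorem}

For example, take $k>2$, $m=1$ and $\alpha=\eps=\exp(-(\log d)^{1/20})$. Efficient estimators then lose a factor $\Omega_k(\alpha^{-(k-2)/(k-1)})$ over the optimum, which exceeds every power of $\log d$. This answers the efficiency question of~\cite[Section 1.1]{AKMMSU24}, which was open even for one sample per person. For $\alpha\sqrt m\le1$ the lower bound is tight up to logarithms, because the efficient estimator of Hopkins, Kamath and Majid~\cite{HKM22}, run on the per-person averages, uses $\tilde O(d/(\alpha^2m\eps))$ people.

We do not determine the cost of efficient estimation when $\alpha$ is polynomially small in $d$. Nor do we know whether Theorem~\ref{thm:approx} is efficiently attainable up to constants when $\delta=1/\poly(d)$.

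\subsection{Technical Overview}

As in~\cite{KSU20,AKMMSU24}, we reduce each person's data to its sum, find a coarse estimate, and refine it. Both stages use the exponential mechanism in place of clipping and Gaussian noise.

\smallskip\textbf{Technical Challenge 1: Removing the bias without a logarithm.}
Clipping needs a radius of about $\sqrt{\log m}$ standard deviations to get past the Gaussian part of the tail. We instead read the mean from the phase of the characteristic function. The phase is additive over a person's samples, and a fixed linear combination of its values at $\lfloor k\rfloor$ frequencies cancels the cumulants of orders $2,\dots,\lfloor k\rfloor$. The remaining bias matches the heavy-tailed lower bound.

\smallskip\textbf{Technical Challenge 2: Fewer people than dimensions.}
Under approximate DP we sample from an enlarged Tukey-depth region. Privacy requires two such regions to have comparable volumes. When $n\ll d$, comparing an inscribed ball with a circumscribed ball is too wasteful. We bound the outer region through its mean width, and show that the inner region reaches almost as far in at least half of all directions.

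\smallskip\textbf{Technical Challenge 3: Hardness at constant success probability.}
We map a 3-CNF formula to a distribution built from Hermite polynomials of a Gaussian vector. If the formula is unsatisfiable, every projection has Gaussian-like moments, so the estimator must be accurate. If it is satisfiable, one hidden projection is nearly the indicator of an event of probability about $\alpha^2$, and that event moves the mean by about $\alpha$ in a random direction. Privacy holds on all inputs, whether or not they satisfy~\eqref{eq:moment}, so a packing argument forces the estimator to fail. The reduction knows the true mean and can see which case occurred.

\subsection{Related Work}

Item-level private estimation under moment assumptions was studied in~\cite{BD14,KSU20}. Person-level mean estimation was studied in~\cite{Levy21,NME22}, and the latter obtains bounds with only $O(\log(1/\delta)/\eps)$ people. The closest works to ours are~\cite{AKMMSU24} and~\cite{Lowy26}. Their approximate-DP estimators use iterated clipping and noise, and our results do not replace them when running time matters.

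Computational gaps for private estimation were shown for sparse means under a planted-clique conjecture~\cite{GH22}, and for other tasks in restricted models of computation~\cite{DHPT24,CDMM26}. Those arguments pass through robustness. Under~\eqref{eq:moment}, it is known that \emph{certifying} moment bounds is hard~\cite{BBHKSZ12,HL19}, but an estimator need not produce a certificate. Like the hardness proof for the $2\to4$ norm in~\cite{BBHKSZ12}, our reduction starts from a theorem of Harrow and Montanaro~\cite{HM13}.

Several ingredients come from elsewhere. Bahmani~\cite{Bah20} used empirical characteristic functions for robust mean estimation. Liu, Kong and Oh~\cite{LKO22} combined one-dimensional estimates through the exponential mechanism. Our coarse sampler follows the restricted Tukey-depth mechanism of Brown et al.~\cite{BGSUZ21}, which uses propose-test-release~\cite{DL09}. Our statistical lower bounds use the known methods of fingerprinting~\cite{BUV14,Nar23} and packing~\cite{HT10}. The principle that a Gaussian polynomial with small contractions is nearly Gaussian is due to Nualart and Peccati~\cite{NP05}.

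\section{Preliminaries}

Logarithms are natural. The norm $\norm\cdot$ is Euclidean for vectors and tensors, and $Z$ denotes a standard real Gaussian. The constants $c,C$ are absolute, while $c_k,C_k$ depend only on $k$. They may change from line to line.

\subsection{Privacy Preliminaries}

Two datasets are \emph{neighbors} if they differ in the data of one person. An algorithm $M$ is $(\eps,\delta)$-DP if $\Pr[M(X)\in E]\le e^\eps\Pr[M(X')\in E]+\delta$ for all neighbors $X,X'$ and all events $E$. Pure DP is the case $\delta=0$. Running such algorithms adaptively on disjoint groups of people preserves $(\eps,\delta)$-DP.

Suppose a loss $\ell(z)$ has \emph{sensitivity} $\Delta$, meaning that for each $z$ it changes by at most $\Delta$ between neighbors. Then sampling from the density proportional to $\exp(-\eps\ell(z)/(2\Delta))$ on a fixed domain is $\eps$-DP~\cite{MT07}.

\begin{lemma}[Group Privacy]\label{lem:group}
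Let $M$ be $(\eps,\delta)$-DP. Suppose random datasets $X,X'$ can be coupled to differ in at most $h$ people in expectation. Then for every event $E$,
\[
\Pr[M(X)\in E]\le e^{10h\eps}\bigl(\Pr[M(X')\in E]+\delta/\eps\bigr)+0.1 .
\]
\end{lemma}
\begin{proof}
For fixed datasets at distance $j$, iterating the definition gives the factor $e^{j\eps}$ and the additive term $\delta\sum_{i<j}e^{i\eps}\le\delta(e^{j\eps}-1)/\eps$. By Markov's inequality, the distance exceeds $10h$ with probability at most $0.1$.
\end{proof}

\subsection{Bounded Moments}

Let $\cP_k$ be the class of distributions satisfying~\eqref{eq:moment}, and let $\cP_k(R)$ be the subclass with $\norm\mu\le R$. Person $i$ holds $X^{(i)}_1,\dots,X^{(i)}_m$. We use the normalization
\[
Y_i=\frac1{\sqrt m}\sum_{j=1}^mX^{(i)}_j,\qquad \theta=\sqrt m\,\mu,\qquad \xi_i=Y_i-\theta,\qquad a=\alpha\sqrt m .
\]
The $\xi_i$ are independent and centered, with covariance at most $I$. The task is to estimate $\theta$ to error $a$.

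\section{Fine Estimation}

In this section we are given a public point $\theta_0$ with $\norm{\theta_0-\theta}\le r_0:=80000$.

\begin{theorem}[Coarse to Fine]\label{thm:fine}
There is an $\eps$-DP algorithm that, given such a $\theta_0$ and $n\ge C_kn_0$ people with data from $P\in\cP_k$, estimates $\theta$ to error $a$ with probability at least $1-\beta/2$.
\end{theorem}

\subsection{Bounding the Bias}

Let $p=\lfloor k\rfloor$. Let $\kappa_1,\dots,\kappa_p$ solve the invertible Vandermonde system
\begin{equation}\label{eq:vand}
\sum_{j=1}^p\kappa_j\,j=1,\qquad \sum_{j=1}^p\kappa_j\,j^l=0\quad(2\le l\le p).
\end{equation}
For $z\in\C$, let $\Arg z$ be the argument of the projection of $z$ onto the half-plane $\{\operatorname{Re}z\ge1/2\}$. This function is $2$-Lipschitz on all of $\C$.

\begin{lemma}\label{lem:bias}
Let $v$ be a unit vector and $\psi_v(t)=\E e^{\ii t\ip{Y_1-\theta_0,v}}$. If $0<s\le1/(2p(r_0+1))$, then
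\[
\Bigl|\frac1s\sum_{j=1}^p\kappa_j\Arg\psi_v(js)-\ip{\theta-\theta_0,v}\Bigr|\le C_k\,m^{1-k/2}s^{k-1}.
\]
\end{lemma}
\begin{proof}
Let $W=\ip{X-\mu,v}$ for $X\sim P$, and let $\varphi(u)=\E e^{\ii uW}$. The bound $|e^{\ii x}-\sum_{l\le p}(\ii x)^l/l!|\le2|x|^k$ gives
\[
\varphi(u)-1=\sum_{l=2}^p\frac{(\ii u)^l\,\E W^l}{l!}+O(|u|^k),\qquad |\E W^l|\le1 .
\]
For $|u|\le1$ we also have $|\varphi(u)-1|\le u^2/2\le1/2$. Substitute into the degree-$p$ Taylor expansion of $\log(1+z)$, and move the monomials of degree above $p$ into the remainder. This yields
\begin{equation}\label{eq:cumulant}
\log\varphi(u)=\sum_{l=2}^pb_lu^l+O_k(|u|^k)\qquad(|u|\le1),
\end{equation}
where the $b_l$ do not depend on $u$.

For $0\le t\le ps$ we have $|\psi_v(t)-1|\le t(r_0+1)\le1/2$, so the projection in $\Arg$ has no effect. By independence, $\psi_v(t)=e^{\ii t\ip{\theta-\theta_0,v}}\varphi(t/\sqrt m)^m$. Hence
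\[
\Arg\psi_v(t)=t\ip{\theta-\theta_0,v}+m\operatorname{Im}\log\varphi(t/\sqrt m),
\]
since both sides are continuous in $t$, agree modulo $2\pi$, and vanish at $0$. Now insert~\eqref{eq:cumulant} at $t=js$. By~\eqref{eq:vand} the polynomial part cancels. The error that remains is $O_k(s^{-1}m(s/\sqrt m)^k)$.
\end{proof}

\subsection{The Fine Estimator}

Fix a $1/2$-net $\mathcal V$ of the unit sphere with $|\mathcal V|\le5^d$. Then $\max_{v\in\mathcal V}|\ip{w,v}|\ge\norm w/2$ for all $w$.

\begin{algo}[Fine Estimation]\label{alg:fine}\leavevmode
\begin{enumerate}
\item Set $s=c_k\min\{1,\alpha^{1/(k-1)}\sqrt m\}$ for a small enough $c_k$. Set $\Delta=4\sum_j|\kappa_j|/(ns)$ and $\lambda=\eps/(2\Delta)$.
\item For each $v\in\mathcal V$, compute
\[
T_v=\frac1s\sum_{j=1}^p\kappa_j\Arg\Bigl(\frac1n\sum_{i=1}^ne^{\ii js\ip{Y_i-\theta_0,v}}\Bigr).
\]
\item Let $\ell(z)=\max_{v\in\mathcal V}|T_v-\ip{z-\theta_0,v}|$. Output $z\in\R^d$ with density proportional to $e^{-\lambda\ell(z)}$.
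\end{enumerate}
\end{algo}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
\textbf{Privacy.} The loss grows linearly at infinity, so the density exists for every dataset. One person moves each inner average by at most $2/n$. So each $T_v$, and hence $\ell$, has sensitivity $\Delta$.

\textbf{Accuracy.} The real and imaginary parts of $e^{\ii js\ip{Y_i-\theta_0,v}}$ are bounded by $1$. They have variance at most $(ps)^2$, being $ps$-Lipschitz functions of a variable with variance at most $1$. By Bernstein's inequality and a union bound, with probability at least $1-\beta/4$ every inner average is within $C_k(s\sqrt{D/n}+D/n)$ of its expectation. On this event Lemma~\ref{lem:bias} gives, for all $v\in\mathcal V$,
\[
|T_v-\ip{\theta-\theta_0,v}|\le\zeta:=C_k\Bigl(\sqrt{\frac Dn}+\frac D{ns}+m^{1-k/2}s^{k-1}\Bigr).
\]
Therefore $\norm{z-\theta}/2-\zeta\le\ell(z)\le\norm{z-\theta}+\zeta$ for every $z$, and the output satisfies
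\[
\Pr[\norm{z-\theta}>t]\le e^{2\lambda\zeta-\lambda t/4}\,\frac{\int e^{-\lambda\norm w/4}\,dw}{\int e^{-\lambda\norm w}\,dw}=4^de^{2\lambda\zeta-\lambda t/4}.
\]
This is at most $\beta/4$ for $t=8\zeta+CD/\lambda$. So the error is at most
\[
C_k\Bigl(\sqrt{\frac Dn}+\frac{D}{n\eps s}+m^{1-k/2}s^{k-1}\Bigr).
\]
The choice of $s$ makes the last contribution at most $a/2$. The other two sum to at most $a/2$ once $n\ge C_k(D/a^2+D/(\eps as))$, and this quantity is $O_k(n_0)$.
\end{proof}

\section{Coarse Estimation and the Full Algorithms}

This section uses only the covariance bound. Discard up to $15$ people so that $n=16q$ for an integer $q$. Set
\[
r=\max\{40000,\,a/2\},\qquad \Lambda=32\bigl(1+2\sqrt{d/n}\bigr).
\]
The goal is error $2r=\max\{r_0,a\}$. Define
\[
\ell(z)=\max_{\norm v=1}\#\{i:\ip{Y_i-z,v}>r\},\qquad K_t=\{z:\ell(z)\le t\},\qquad V_t=\vol(K_t).
\]
This loss has sensitivity $1$. For $0\le t<n$, the set $K_t$ is an intersection of closed half-spaces, and it lies in the ball of radius $r+\max_i\norm{Y_i}$ about the origin. So it is compact and convex.

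\subsection{Technical Lemmata}

\begin{lemma}[Good Datasets]\label{lem:good}
With probability at least $1-2e^{-n/512}$ the dataset is \emph{good}, meaning that:
\begin{enumerate}
\item[(i)] for every $w\in\R^d$, at most $q$ indices have $|\ip{\xi_i,w}|>\Lambda\norm w$;
\item[(ii)] at most $q$ indices have $\norm{\xi_i}>6\sqrt d$.
\end{enumerate}
For a good dataset, $\ell(z)\le q$ if $\norm{z-\theta}\le r-\Lambda$, and $\ell(z)\ge15q$ if $\norm{z-\theta}>r+\Lambda$.
\end{lemma}
\begin{proof}
Let $F=\sup_{\norm v=1}\frac1n\sum_i\min\{1,|\ip{\xi_i,v}|/\Lambda\}$. Symmetrization and contraction, with independent signs $\sigma_i$, give
\[
\E F\le\frac1\Lambda+\frac2\Lambda\,\E\Bigl\lVert\frac1n\sum_i\sigma_i\xi_i\Bigr\rVert\le\frac{1+2\sqrt{d/n}}\Lambda=\frac1{32}.
\]
By the bounded-differences inequality, $F\le1/16$ except with probability $e^{-n/512}$. This gives (i). Part (ii) follows from $\Pr[\norm{\xi_i}>6\sqrt d]\le1/36$ and Hoeffding's inequality. Both claims about $\ell$ follow from (i). For the second, take $v$ in the direction of $\theta-z$.
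\end{proof}

\begin{lemma}[Volume Ratio]\label{lem:volume}
Suppose the dataset is good, $n\ge80000\,d/(a\eps)$ and $\eps q\ge3$. Then $\Lambda\le r$ and $0<V_{12q}\le e^{\eps q}V_{4q}$.
\end{lemma}
\begin{proof}
The hypothesis gives $r\ge20000(1+d/(n\eps))$. In particular $r-193\ge\Lambda^2\ge\Lambda$.

Let $I=\{i:\norm{\xi_i}\le6\sqrt d\}$. For a unit vector $u$, put $b(u)=\frac1q\sum_{i\in I}|\ip{\xi_i,u}|$. By Markov's inequality and (ii),
\begin{equation}\label{eq:b}
|\ip{\xi_i,u}|\le b(u)\quad\text{for all but at most $2q$ indices.}
\end{equation}
For $u$ uniform on the sphere, $\E_u|\ip{\xi_i,u}|\le\norm{\xi_i}/\sqrt d$, so $\E_ub(u)\le96$. Let $\omega_d$ be the volume of the unit ball.

\textbf{The outer region.} Let $z\in K_{12q}$ and let $u$ be a unit vector. At least $4q$ indices have $\ip{z-Y_i,u}\le r$, and one of them satisfies the bound in~\eqref{eq:b}. Hence $\ip{z-\theta,u}\le r+b(u)$. Urysohn's inequality~\cite{Sch14} states that $\vol(K)\le\omega_d(\E_u\max_{z\in K}\ip{z,u})^d$ for nonempty compact convex $K$. Applied to $K_{12q}-\theta$, it gives
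\[
V_{12q}\le\omega_d(r+96)^d .
\]

\textbf{The inner region.} At least half of all directions $u$ have $b(u)\le192$. Take such a $u$, and let $z=\theta+\rho u$ with $(r-193)/2\le\rho\le r-193$. For every unit $v$,
\[
\ip{Y_i-z,v}=-\ip{\xi_i,u}+\ip{\xi_i,u+v}+\rho-\frac\rho2\norm{u+v}^2 .
\]
By~\eqref{eq:b} and (i), for all but at most $3q$ indices this is at most
\[
192+\Lambda\norm{u+v}-\frac\rho2\norm{u+v}^2+\rho\le192+\frac{\Lambda^2}{2\rho}+\rho\le r .
\]
So $z\in K_{4q}$. In polar coordinates,
\[
V_{4q}\ge\tfrac12(1-2^{-d})\,\omega_d(r-193)^d\ge\tfrac14\,\omega_d(r-193)^d .
\]

Combining the two bounds, $V_{12q}/V_{4q}\le4e^{578d/r}\le4e^{\eps q/2}\le e^{\eps q}$.
\end{proof}

\subsection{Coarse Estimation with Approximate DP}

\begin{algo}[Coarse Estimation]\label{alg:coarse}\leavevmode
\begin{enumerate}
\item Call $j\in\{0,\dots,2q\}$ \emph{safe} if $0<V_{10q+j}\le e^{\eps q}V_{6q-j}$. Let $G$ be the number of safe values.
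\item If $G+\mathrm{Laplace}(1/\eps)\le q+1$, or if $G=0$, output $\bot$.
\item Otherwise, output $z\in K_{10q}$ with density proportional to $e^{-\eps\ell(z)}$.
\end{enumerate}
\end{algo}

\begin{lemma}\label{lem:coarseapprox}
If $\eps q\ge3$, Algorithm~\ref{alg:coarse} is $(3\eps,e^{-\eps q})$-DP. If also $n\ge80000\,d/(a\eps)$, its error is at most $2r$ except with probability $2e^{-n/512}+e^{-\eps q}$.
\end{lemma}
\begin{proof}
\textbf{Privacy.} Primes refer to a neighboring dataset, so $V'_{t-1}\le V_t\le V'_{t+1}$. If $j\ge1$ is safe, then $V_{6q-j}>0$ and
\[
0<V'_{6q-j+1}\le V'_{10q+j-1}\le V_{10q+j}\le e^{\eps q}V_{6q-j}\le e^{\eps q}V'_{6q-j+1}.
\]
Thus $j-1$ is safe for the neighbor, and in the same way for the dataset itself. So the safe values form an initial segment, and $|G-G'|\le1$. If $\min\{G,G'\}=0$, both runs output $\bot$ except with probability $e^{-\eps q}$, and we are done.

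Otherwise $0$ is safe for both datasets. Let $w(z)=e^{-\eps\ell(z)}\mathbf 1[z\in K_{10q}]$ and $W=\int w$, and let $\pi$ be the distribution with density $w/W$. Then
\[
\pi(\ell=10q)\le\frac{e^{-10\eps q}V_{10q}}{e^{-6\eps q}V_{6q}}\le\delta_0:=e^{-3\eps q},
\]
and $w\le e^\eps w'$ wherever $\ell\ne10q$. The same statements hold with the datasets exchanged, so $(1-\delta_0)W'\le e^\eps W$. Hence
\[
\pi(E)\le\delta_0+\frac{e^{2\eps}}{1-\delta_0}\,\pi'(E)
\]
for every $E$. Multiplying by $1-\delta_0$ gives $\pi(E)\le e^{2\eps}\pi'(E)+2\delta_0$. The Laplace test costs a further $\eps$, and $2\delta_0\le e^{-\eps q}$.

\textbf{Accuracy.} On a good dataset, Lemma~\ref{lem:volume} gives $G=2q+1$. The test then fails with probability at most $e^{-\eps q}$. By Lemma~\ref{lem:good}, every point of $K_{10q}$ is within $r+\Lambda\le2r$ of $\theta$.
\end{proof}

\subsection{Coarse Estimation with Pure DP}

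\begin{lemma}\label{lem:coarsepure}
If $\norm\mu\le R$ and $n\ge d$, there is an $\eps$-DP algorithm whose error is at most $2r$ except with probability $2e^{-n/512}+(2+4R/\alpha)^de^{-7\eps q}$.
\end{lemma}
\begin{proof}
Sample from the density proportional to $e^{-\eps\ell/2}$ on the ball of radius $R\sqrt m+r$ about the origin. This is $\eps$-DP. Here $\Lambda\le96\le r/2$. So on a good dataset, $\ell\le q$ within distance $r/2$ of $\theta$, and $\ell\ge15q$ beyond distance $2r$. The volume of the domain, divided by that of a ball of radius $r/2$, is $(2+2R\sqrt m/r)^d\le(2+4R/\alpha)^d$.
\end{proof}

\subsection{Full Algorithms}

\begin{theorem}\label{thm:upper}
Let $k\ge2$, $\alpha,R>0$, $\eps\in(0,1]$, $\beta\in(0,1/3]$ and $\delta\in(0,1)$. The mean can be estimated to error $\alpha$ with probability at least $1-\beta$:
\begin{enumerate}
\item[(a)] over $\cP_k$, under $(\eps,\delta)$-DP, whenever $n\ge C_k\bigl(n_0+\log(1/(\delta\beta))/\eps\bigr)$;
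\item[(b)] over $\cP_k(R)$, under $\eps$-DP, whenever $n\ge C_k\bigl(n_0+(d\log(2+R/\alpha)+\log(1/\beta))/\eps\bigr)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Split the people into two halves. On the first half, use Lemma~\ref{lem:coarseapprox} with $\eps/3$ for (a), treating $\bot$ as the origin. For (b), use Lemma~\ref{lem:coarsepure}. Since $n_0\ge d/(a\eps)$, the stated bounds on $n$ make this step private. They also ensure that it returns $\theta_0$ with $\norm{\theta_0-\theta}\le\max\{r_0,a\}$, except with probability $\beta/2$.

If $a\ge r_0$, output $\theta_0/\sqrt m$. Otherwise run Algorithm~\ref{alg:fine} on the second half, divide its output by $\sqrt m$, and apply Theorem~\ref{thm:fine}.
\end{proof}

\section{Lower Bounds for Bounded \texorpdfstring{$k$}{k}-th Moments}

The methods in this section are known. We give full proofs because we need bounds that lose no logarithms.

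\begin{theorem}\label{thm:lower}
Let $0\le\delta\le\min\{\beta,\eps^2,\eps/(\alpha\sqrt m)\}$ and $R\ge2400\alpha$. Suppose an $(\eps,\delta)$-DP algorithm has error at most $\alpha$ with probability at least $1-\beta$ over $\cP_k(R)$. Then $n\ge c_kn_0$. Moreover:
\begin{enumerate}
\item[(a)] if $\delta>0$ and the guarantee holds over all of $\cP_k$, then $n\ge\log(1/\delta)/(3\eps)$;
\item[(b)] if $\delta=0$, then $n\ge c\,(d\log(R/\alpha)+\log(1/\beta))/\eps$.
\end{enumerate}
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} together prove Theorems~\ref{thm:approx} and~\ref{thm:pure}. We begin with one Gaussian sample per person.

\begin{lemma}[Fingerprinting]\label{lem:finger}
Let $a>0$ and $\delta\le\eps^2$. Suppose $M$ is $(\eps,\delta)$-DP and, given $Y_1,\dots,Y_n\sim\cN(\theta,I)$, has error at most $a$ with probability at least $0.6$ whenever $\norm\theta\le2400a$. Then $n\ge cd/a^2$ and $n\ge cd/(a\eps+a^2\delta)$.
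\end{lemma}
\begin{proof}
Let $\tau=100a$ and draw $\theta\sim\cN(0,\tau^2I/d)$. Let $U=M/\norm M$, or any fixed unit vector if $M=0$. On success $\ip{U,\theta}\ge\norm\theta-2a$, and always $\ip{U,\theta}\ge-\norm\theta$. Since $\E\norm\theta^4\le3\tau^4$, H\"older's inequality gives $\E\norm\theta\ge\tau/\sqrt3$. Therefore
\[
\E\ip{U,\theta}\ge0.2\,\E\norm\theta-2a-1.2\,\E\bigl[\norm\theta\mathbf 1_{\norm\theta>24\tau}\bigr]\ge\Bigl(\frac{0.2}{\sqrt3}-0.02-0.05\Bigr)\tau\ge0.04\tau .
\]
The posterior mean of $\theta$ is $\sum_iY_i/(n+d/\tau^2)$, so $\E[\sum_i\xi_i\mid Y]=(d/\tau^2)\,\E[\theta\mid Y]$. With $S_i=\ip{U,\xi_i}$, this gives
\begin{equation}\label{eq:corr}
\sum_i\E S_i\ge\frac d{2500a}.
\end{equation}
The left side is at most $\E\norm{\sum_i\xi_i}\le\sqrt{nd}$, which proves the first bound.

Let $U'$ be the output direction when $Y_i$ is replaced by a fresh sample. Then $\ip{U',\xi_i}$ is standard Gaussian. Privacy gives, for $t>0$,
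\[
\Pr[S_i>t]-\Pr[S_i<-t]\le(e^\eps-e^{-\eps})\Pr[Z>t]+2\delta .
\]
Integrate over $[0,T]$ and use $(x-T)_+\le x^2/(4T)$. This gives $\E S_i\le\eps+2\delta T+\E S_i^2/(4T)$. The sum $\sum_iS_i^2$ is at most the squared operator norm of the Gaussian matrix with rows $\xi_i$, whose expectation is at most $3(n+d)$. Optimizing over $T$,
\[
\sum_i\E S_i\le n\eps+\sqrt{6\delta n(n+d)}\le4n\eps+3\sqrt{\delta nd}.
\]
Comparing with~\eqref{eq:corr} proves the second bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $\sigma=\frac12(\E(1+|Z|)^k)^{-1/k}$.

\textbf{Gaussian terms.} The distribution $\cN(\mu,\sigma^2I)$ lies in $\cP_k$. As in~\cite{Levy21}, a person's samples can be simulated from their sum without knowing $\mu$. So Lemma~\ref{lem:finger} applies with error $\alpha\sqrt m/\sigma$. Since $\delta\le\eps/(\alpha\sqrt m)$, it gives $n\ge c_kd/(\alpha^2m)$ and $n\ge c_kd/(\alpha\sqrt m\,\eps)$.

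\textbf{Heavy-tailed term.} If $2400\alpha>\sigma$, the third term of $n_0$ is at most $C_k$ times the second. Otherwise let $\pi=(2400\alpha/\sigma)^{k/(k-1)}\le1$. Following~\cite{BD14,Nar23}, for $\norm\theta\le1$ let $P_\theta$ be the law of $\sigma\pi^{-1/k}BY$, where $B\sim\mathrm{Bernoulli}(\pi)$ and $Y\sim\cN(\theta,I)$ are independent. Then $P_\theta\in\cP_k$, and its mean is $2400\alpha\theta$.

From $n'=\lfloor20\pi nm\rfloor$ samples of $\cN(\theta,I)$ we can generate $nm$ samples of $P_\theta$, using each input at most once. If the inputs run out, which has probability at most $1/20$, output $0$. This yields an $(\eps,\delta)$-DP estimator of $\theta$ with error $1/2400$ and success probability above $0.6$. Lemma~\ref{lem:finger} gives $n'\ge cd/\eps$, that is, $n\ge c_kd/(\alpha^{k/(k-1)}m\eps)$.

\textbf{Dependence on $\beta$.} We may assume $\beta\le1/100$, since otherwise $D=O(d)$. Fix a unit vector $v$. The estimator distinguishes $\cN(0,\sigma^2I)$ from $\cN(3\alpha v,\sigma^2I)$ with error $\beta$. Hence $\Pr[Z>1.5\alpha\sqrt{nm}/\sigma]\le\beta$, which gives $n\ge c_k\log(1/\beta)/(\alpha^2m)$.

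Now take any two distributions in $\cP_k(R)$ whose means are more than $2\alpha$ apart. Let $t$ be the total variation distance between their $m$-fold products. Lemma~\ref{lem:group} and $\delta/\eps\le\sqrt\beta$ give $0.89\le2\sqrt\beta\,e^{10nt\eps}$, so $n\ge c\log(1/\beta)/(t\eps)$. The two Gaussians above have $t\le C_k\alpha\sqrt m$. The point mass at $0$ and the law of $\sigma\pi^{-1/k}Bv$ have $t\le\pi m$. This completes the proof that $n\ge c_kn_0$.

\textbf{The last terms.} Consider point masses at locations that are pairwise at least $3\alpha$ apart. The balls of radius $\alpha$ around these locations are disjoint. Fix the dataset generated by one of the point masses.

For (a), there are infinitely many balls, so some have arbitrarily small probability on the fixed dataset. Group privacy at distance $n$ gives $2/3\le\delta(e^{n\eps}-1)/\eps\le\sqrt\delta\,(e^{n\eps}-1)$. Hence $n\eps\ge\log(1+\frac23\delta^{-1/2})\ge\frac13\log(1/\delta)$.

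For (b), we can choose at least $(R/(3\alpha))^d$ locations of norm at most $R$. Group privacy gives $\beta\ge((R/(3\alpha))^d-1)(1-\beta)e^{-n\eps}$, which proves the claim.
\end{proof}

\section{Computational Lower Bounds for Pure DP}

The randomized Exponential Time Hypothesis (ETH) implies that no bounded-error randomized algorithm decides satisfiability of 3-CNF formulas with $\nu$ clauses in time $2^{o(\nu)}$~\cite{IPZ01}. An \emph{efficient} estimator is a randomized algorithm that reads its samples to $\poly(d)$ bits and runs in time $\poly(d,n,m)$.

\begin{theorem}\label{thm:hard}
Assume the randomized ETH. For every $k\ge2$ there is $c_k>0$ with the following property. Let $n,m,\alpha,\eps$ be functions of $d$, computable in time $\poly(d)$, with
\[
d^{-O(1)}\le\eps\le1,\qquad \exp\bigl(-(\log d)^{1/20}\bigr)\le\alpha\le c_k,\qquad n\le\frac{c_k\,d}{\alpha^2m\eps}.
\]
Then no efficient $(\eps,e^{-d})$-DP estimator achieves error $\alpha$ with probability $2/3$ over $\cP_k(600\alpha)$ for all large $d$.
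\end{theorem}

\subsection{Preliminaries}

Our starting point is the two-prover protocol for 3-SAT of Harrow and Montanaro~\cite{HM13}, which builds on~\cite{ABDFS09}. It has perfect completeness and soundness $2^{-l}$. We state it in terms of its acceptance operator.

\begin{theorem}[\cite{HM13}]\label{thm:HM}
Given a 3-CNF formula with $\nu$ clauses and an integer $1\le l\le\nu$, one can compute a Hermitian operator $0\preceq Q\preceq I$ on $\C^{N_0}\otimes\C^{N_0}$ with the following properties. Both $N_0$ and the running time are at most $\exp(l\sqrt\nu\,\log^{O(1)}\nu)$.
\begin{itemize}
\item If the formula is satisfiable, then $Q(y\otimes y')=y\otimes y'$ for some unit vectors $y,y'$.
\item Otherwise, $\ip{y\otimes y',Q(y\otimes y')}\le2^{-l}$ for all unit vectors $y,y'$.
\end{itemize}
\end{theorem}

We need a real version in which the two factors of the witness are equal.

\begin{corollary}\label{cor:real}
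Let $N=N_0^4$ and $\gamma=2^{-l/2}$. From $Q$ one can compute, in polynomial time, a symmetric operator $0\preceq\cQ\preceq I$ on $\R^N\otimes\R^N$ as follows. If the formula is satisfiable, then $\cQ(x\otimes x)=x\otimes x$ for some unit $x$. Otherwise, $\norm{\cQ(x\otimes x')}\le\gamma$ for all unit $x,x'$.
\end{corollary}
\begin{proof}
Identify $\R^N$ with the Hermitian operators on $(\C^{N_0})^{\otimes2}$, under the Frobenius norm. Then $\R^N\otimes\R^N$ consists of the Hermitian operators on $(\C^{N_0})^{\otimes4}$. Let $Q_{14}$ be $Q$ acting on the first and fourth factors, and put $\cQ(B)=Q_{14}BQ_{14}$. This map is self-adjoint, and its eigenvalues are products of two eigenvalues of $Q$.

In the satisfiable case, take $x=yy^*\otimes y'y'^*$. In the other case, the operator squares $x^2$ and $x'^2$ are positive semidefinite with trace one. Let $\rho$ and $\rho'$ be their marginals on the first and fourth factors. Then
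\[
\norm{\cQ(x\otimes x')}^2\le\norm{Q_{14}(x\otimes x')}^2\le\tr\bigl(Q_{14}(x^2\otimes x'^2)\bigr)=\tr\bigl(Q(\rho\otimes\rho')\bigr)\le2^{-l}.\qedhere
\]
\end{proof}

Let $h_j$ be the orthonormal Hermite polynomials. For $g\in\R^N$, let $H_j(g)$ be the symmetric tensor of order $j$ with $\ip{H_j(g),x^{\otimes j}}=h_j(\ip{g,x})$ for all unit $x$. The following facts are standard; see~\cite{Jan97}.

\begin{fact}\label{fact:wick}
Let $g\sim\cN(0,I_N)$ and $K\ge2$.
\begin{enumerate}
\item[(i)] (Diagram formula.) For symmetric tensors $S_1,\dots,S_K$ of orders $j_1,\dots,j_K\ge1$,
\[
\E\prod_{i=1}^K\ip{H_{j_i}(g),S_i}=\prod_{i=1}^K(j_i!)^{-1/2}\sum_\pi\operatorname{val}(\pi).
\]
Here $\pi$ ranges over the perfect matchings of all the tensor slots that never match two slots of the same tensor, and $\operatorname{val}(\pi)$ is the full contraction along $\pi$.
\item[(ii)] (Hypercontractivity.) If $F$ is a polynomial of degree at most $J$, then $\E|F(g)|^K\le(K-1)^{JK/2}(\E F(g)^2)^{K/2}$.
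\end{enumerate}
\end{fact}

\subsection{The Construction}

Let $K$ be the least even integer with $K\ge k$, and let $0<\eta\le0.1$. Set
\[
J=\lceil32\log^3(1/\eta)\rceil,\qquad l=\lceil JK\log_2K\rceil+2,
\]
so that $2\gamma\le K^{-JK/2}$. On $(\R^N)^{\otimes j}$, let $\Sym$ be the orthogonal projection onto symmetric tensors, and let $\cQ_{i,i+1}$ be $\cQ$ acting on slots $i$ and $i+1$. Define the self-adjoint contractions
\[
L_1=I,\qquad L_j=(\Sym\,\cQ_{1,2}\,\Sym)^{2^l}\quad(2\le j\le J).
\]
For $g\sim\cN(0,I_N)$, define the random vector
\[
\Phi=\bigl(\sqrt\eta,\;L_1H_1(g),\;\dots,\;L_JH_J(g)\bigr)\in\R^w,\qquad w\le N^{J+1}.
\]
Its mean is $\sqrt\eta\,e_0$, where $e_0$ is the first coordinate vector.

\subsection{Unsatisfiable Formulas Give Bounded Moments}

\begin{lemma}\label{lem:flat}
Suppose the formula is unsatisfiable. Let $T$ be a tensor of order $j\ge2$, and let $1\le i<j$. Viewed as an $N^i\times N^{j-i}$ matrix, $L_jT$ has operator norm at most $2\gamma\norm T$.
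\end{lemma}
\begin{proof}
Assume $\norm T=1$. The tensor $S=L_jT$ is symmetric and has norm at most $1$. By its symmetry and the spectral theorem,
\[
\norm{S-\cQ_{i,i+1}S}^2=\norm{S-\cQ_{1,2}S}^2\le\ip{S,(I-\cQ_{1,2})S}\le\max_{0\le\lambda\le1}\lambda^{2^{l+1}}(1-\lambda)\le\gamma^2 .
\]
Let $U,V$ be unit tensors of orders $i$ and $j-i$. Take singular value decompositions $U=\sum_s\lambda_s\,u_s\otimes x_s$ and $V=\sum_t\lambda'_t\,x'_t\otimes v_t$, with $x_s,x'_t\in\R^N$. The $u_s$ are orthonormal, and so are the $v_t$. Therefore
\[
\norm{\cQ_{i,i+1}(U\otimes V)}^2=\sum_{s,t}\lambda_s^2\lambda_t'^2\,\norm{\cQ(x_s\otimes x'_t)}^2\le\gamma^2 .
\]
It follows that $\ip{S,U\otimes V}\le\norm{S-\cQ_{i,i+1}S}+\ip{S,\cQ_{i,i+1}(U\otimes V)}\le2\gamma$.
\end{proof}

\begin{lemma}\label{lem:no}
If the formula is unsatisfiable, then $\E\ip{\Phi-\E\Phi,u}^K\le K^{K/2}$ for every unit $u\in\R^w$.
\end{lemma}
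\begin{proof}
Write $u=(u_0,T_1,\dots,T_J)$ and $t_j=\norm{T_j}$. The variable in question is
\[
F=\sum_{j=1}^J\ip{H_j(g),L_jT_j},\qquad\text{and}\qquad \E F^2\le\sum_jt_j^2\le1 .
\]
Expand $\E F^K$ by the diagram formula. The matchings in which every tensor is joined to exactly one other tensor contribute $(K-1)!!\,(\E F^2)^{K/2}$ in total.

In any other matching, some tensor has at least two distinct neighbors. Contract it with one neighbor along all the slots they share. These slots form a nonempty proper subset of its own. So by Lemma~\ref{lem:flat} the result has norm at most $2\gamma t_jt_{j'}$, where $j,j'$ are the two orders. Now merge in the remaining tensors one at a time, each along all shared slots. By Cauchy--Schwarz, the norm is submultiplicative at each merge. Hence $|\operatorname{val}(\pi)|\le2\gamma\prod_it_{j_i}$.

By the diagram formula in dimension one, the sum of $\prod_it_{j_i}/\sqrt{j_i!}$ over all choices of orders and matchings equals $\E(\sum_jt_jh_j(Z))^K$. By hypercontractivity this is at most $K^{JK/2}$. Altogether,
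\[
\E F^K\le(K-1)!!+2\gamma K^{JK/2}\le(K-1)!!+1\le K^{K/2}.\qedhere
\]
\end{proof}

\subsection{Satisfiable Formulas Hide a Rare Event}

\begin{lemma}\label{lem:poly}
There is a polynomial $f$ of degree at most $J$ with
\[
\E f(Z)=\sqrt\eta,\qquad \E f(Z)^2\le1,\qquad \E\min\{1,|f(Z)|\}\le10\eta .
\]
\end{lemma}
\begin{proof}
Choose $\tau$ with $\Pr[Z>\tau]=\eta$. Then $1\le\tau^2\le2\log(1/\eta)$. Let $\sigma=1/(2\tau^2)$ and $\rho=\sqrt{1-\sigma^2}$, and put
\[
f_0(t)=\eta^{-1/2}\,\Pr[\rho t+\sigma Z>\tau].
\]
This function is obtained from $\eta^{-1/2}\mathbf 1_{(\tau,\infty)}$, which has unit $L^2$ norm, by multiplying the $j$-th Hermite coefficient by $\rho^j$. Let $f$ be the truncation of $f_0$ to degree $J$. The first two claims follow, and
\[
\E|f(Z)-f_0(Z)|\le\rho^J\le e^{-J/(8\tau^4)}\le\eta .
\]

For $t\le\tau-1/\tau$ we have $f_0(t)\le\eta^{-1/2}\Pr[Z>2\tau]\le2\eta^{3/2}$, by log-concavity of the Gaussian tail. Let $\phi$ be the Gaussian density. The standard bound $\eta\ge\phi(\tau)/(2\tau)$ gives
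\[
\Pr[Z>\tau-1/\tau]\le\eta+e\,\phi(\tau)/\tau\le(1+2e)\eta .
\]
Hence $\E\min\{1,|f(Z)|\}\le\eta+2\eta^{3/2}+(1+2e)\eta\le10\eta$.
\end{proof}

\begin{lemma}\label{lem:yes}
If the formula is satisfiable, there is $u\in\R^w$ with $\ip{u,e_0}=1$, $\norm u^2\le2$ and $\E\min\{1,|\ip{\Phi,u}|\}\le10\eta$.
\end{lemma}
\begin{proof}
Take $x$ from Corollary~\ref{cor:real}, so that $L_jx^{\otimes j}=x^{\otimes j}$ for all $j$. Write $f=\sqrt\eta+\sum_{j=1}^Jf_jh_j$, and let $u=(1,f_1x,\dots,f_Jx^{\otimes J})$. Then $\ip{\Phi,u}=f(\ip{g,x})$, and Lemma~\ref{lem:poly} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}

Suppose that such an estimator $M$ exists. Given a formula with $\nu$ clauses, for large $\nu$, set
\[
d=2^{\lceil\nu^{0.9}\rceil},\qquad c_0=\frac1{4\sqrt K},\qquad \eta=\Bigl(\frac{200\alpha}{c_0}\Bigr)^2 .
\]
For small enough $c_k$, the hypotheses give
\begin{equation}\label{eq:few}
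\eta\le0.1\qquad\text{and}\qquad 100\,\eta\,nm\,\eps\le d/2 .
\end{equation}
They also give $\log(1/\eta)=O(\nu^{0.045})$, so $J$ and $l$ are $O_k(\nu^{0.135})$. Hence $\log w\le\nu^{0.77+o(1)}$, and $w\le d$.

Draw a $d\times w$ matrix $A$ with independent $\cN(0,1/d)$ entries. Let $P_A$ be the law of
\[
c_0(A\Phi+\Gamma),\qquad \Gamma\sim\cN(0,I_d)\text{ independent of }\Phi .
\]
Its mean is $\mu_A=c_0\sqrt\eta\,Ae_0=200\alpha\,Ae_0$, which the reduction knows. The reduction draws a dataset $X$ of $nm$ samples from $P_A$ and computes $\norm{M(X)-\mu_A}$.

\smallskip\textbf{Unsatisfiable case.} Since $w\le d$, the operator norm of $A$ is at most $3$ with probability $1-o(1)$. Then $\norm{\mu_A}\le600\alpha$. By Lemma~\ref{lem:no}, every centered unit projection of $P_A$ has $L^k$ norm at most $c_0(3\sqrt K+\sqrt K)=1$. So $P_A\in\cP_k(600\alpha)$, and
\begin{equation}\label{eq:nocase}
\Pr[\norm{M(X)-\mu_A}\le\alpha]\ge2/3-o(1).
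\end{equation}

\textbf{Satisfiable case.} Take $u$ from Lemma~\ref{lem:yes}, and write
\[
b=Au/\norm u^2,\qquad A'=A-bu^{\mathsf T}.
\]
Then $b\sim\cN(0,I/(d\norm u^2))$ is independent of $A'$, and $\mu_A=200\alpha(A'e_0+b)$.

Let $X'$ be a dataset drawn from $P_{A'}$. The pair $(A',M(X'))$ is independent of $b$. Given this pair, the event $\norm{M(X')-\mu_A}\le2\alpha$ confines $b$ to a ball of radius $1/100$. The density of $b$ is at most $(d/\pi)^{d/2}$, and the unit ball has volume at most $(2\pi e/d)^{d/2}$. Therefore
\[
\Pr[\norm{M(X')-\mu_A}\le2\alpha]\le\bigl(\sqrt{2e}/100\bigr)^d\le e^{-3d}.
\]

With probability $1-o(1)$ we have $\norm b\le2$. Fix any such $A$. We have $A\Phi=A'\Phi+b\ip{\Phi,u}$, and shifting a standard Gaussian by $y$ changes its law by at most $\norm y/2$ in total variation. So
\[
d_{\mathrm{TV}}(P_A,P_{A'})\le\E\min\{1,|\ip{\Phi,u}|\}\le10\eta .
\]
Thus $X$ and $X'$ can be coupled to differ in at most $10\eta nm$ people in expectation. Apply Lemma~\ref{lem:group} with~\eqref{eq:few}, and average over $A$. This gives
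\begin{equation}\label{eq:yescase}
\Pr[\norm{M(X)-\mu_A}\le2\alpha]\le e^{d/2}\bigl(e^{-3d}+e^{-d}/\eps\bigr)+0.1+o(1)=0.1+o(1).
\end{equation}

\textbf{Running time.} By~\eqref{eq:nocase} and~\eqref{eq:yescase}, comparing the observed error with $1.5\alpha$ decides satisfiability with bounded error. All matrices involved have at most $d$ rows and columns, and $nm\le\poly(d)$.

Finite precision suffices. Each $L_j$ is a product of $2^l\le d$ contractions, so we can compute $A\Phi$ to any inverse-polynomial accuracy, with high probability, in time $\poly(d)$. Because of the added noise $\Gamma$, a sufficiently small such error changes the law of the dataset by $o(1)$ in total variation. The gap between $\alpha$ and $2\alpha$ absorbs the rounding of $\mu_A$.

The total time is $\poly(d)=2^{O(\nu^{0.9})}$, which contradicts the randomized ETH. \qed

\end{document}
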